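\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Br}{\mathrm{Br}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
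\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{question}[proposition]{Question}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[The limits of Gauss composition]{The limits of Gauss composition, and the universal Jacobian of the Hurwitz space of degree $d$ covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees $d$ for which line bundles on degree $d$ covers of $\P^1$ can be described by free parameters in every genus. The universal Jacobian $J^{d,g,n}$ over the Hurwitz space is unirational for all $g$ if and only if $d\le 4$. For $d\ge5$ and large $g$, it has the largest possible Kodaira dimension. For $d=5$, where the Hurwitz space itself is always unirational, we compute the Kodaira dimension in every genus: it is $-\infty$ for $g\le 15$, zero for $g=16,17$, and $2g+5$ for $g\ge18$. It follows that the parametrization of ideal classes which underlies Gauss composition has no analogue for rings of rank five or more. We also decide which fiber powers of the universal Jacobian are unirational in every genus, for each $d\geq 3$.
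\end{abstract}
\maketitle

\section{Introduction}

Gauss composition rests on the correspondence between ideal classes of quadratic rings and binary quadratic forms. The search for such correspondences in higher rank has had two parts. For the rings themselves, there are structure theorems in ranks $3$, $4$ and $5$ \cite{Miranda,CE,Casnati,Bh4}. For a ring together with an ideal class, there are structure theorems in ranks $2$ and $3$ \cite{Bh2,WoodGauss,WoodIdeals}. In this paper we show that the second list cannot be extended as far as the first.

Our starting point is the work of Erman and Wood \cite{EW}, who applied Gauss composition over $\P^1$ and deduced that the universal Jacobian over the Hurwitz space of double covers is unirational. We work over $\C$, with $g\ge2$. Let $H^{d,g}$ be the Hurwitz space of simply branched degree $d$ covers $C\to\P^1$ of genus $g$, up to isomorphisms of source and target. It is irreducible of dimension $2g+2d-5$. Let $J^{d,g,n}\to H^{d,g}$ be the \defi{universal Jacobian}, with fiber $\Pic^n(C)$. Any analogue of Gauss composition in rank $d$ would make $J^{d,g,n}$ unirational for every $g$.

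\begin{question}\label{question}
For which $d$ is $J^{d,g,n}$ unirational in every genus? In particular, can the parametrization of degree $5$ covers be extended to include a line bundle?
\end{question}

The corresponding problem over $M_g$ was solved by Farkas and Verra \cite{FV} for $n=g$, and in \cite{BFV,CKV} for all $n$: the universal Jacobian has nonnegative Kodaira dimension exactly when $g\ge10$. This says nothing about a fixed degree $d$, since the $d$-gonal curves have codimension $g-2d+2$ in $M_g$. Farkas and Mullane \cite{FM} study the Kodaira dimension of Hurwitz spaces with \emph{ordered} branch points, but their results do not descend to $H^{d,g}$, which is unirational for $d\le5$.

The closest work to ours in method is that of Stankova-Frenkel \cite{SF}, Deopurkar--Patel \cite{DP} and Patel \cite{Patel}, who bound the slopes of sweeping families using the vector bundles attached to a cover. In particular, Patel found the sharp bound for $d=5$ and $g\equiv16\pmod{20}$, and in those genera our main inequality is a version of his. To obtain Kodaira dimensions, we need inequalities in all genera, with boundary terms large enough to absorb the singularities of the compactified Hurwitz space.

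\subsection{Overview of results}
Since the fibers of $J^{d,g,n}\to H^{d,g}$ are abelian varieties, the Kodaira dimension $\kappa(J^{d,g,n})$ is at most $2g+2d-5$. Our first result answers Question~\ref{question}. Throughout, $n$ is any integer.

\begin{theorem}\label{thm:main}
If $d\le4$, then $J^{d,g,n}$ is unirational for every $g$. If $d\ge5$ and $g\ge\max(150,d^2/2)$, then $\kappa(J^{d,g,n})=2g+2d-5$; in particular, $J^{d,g,n}$ is not uniruled.
\end{theorem}

In the critical degree we obtain the complete answer.

\begin{theorem}\label{thm:five}
We have
\[
\kappa(J^{5,g,n})=\begin{cases}-\infty&\text{if } g\le15,\\ 0&\text{if } g=16,17,\\ 2g+5&\text{if } g\ge18.\end{cases}
\]
\end{theorem}

Thus a general pentagonal curve of genus $g\geq 16$ can be written down with free parameters, while a general pair consisting of such a curve and a line bundle does not even move in a rational one-parameter family.

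\begin{corollary}\label{cor:nolaw}
Let $d\ge5$, and let $\mathcal P_d$ be the stack of pairs consisting of a finite flat cover of degree $d$ and a line bundle on it. There is no reductive group $G$, invariant open subset $U$ of a representation of $G$, and morphism $[U/G]\to\mathcal P_d$, such that every simply branched cover of $\P^1$ with a line bundle lifts to $[U/G]$.
\end{corollary}

By contrast, such a presentation exists for pairs when $d=2$, and for covers without a line bundle when $d\le5$.

The graph of the group law involves two line bundles, so it is natural to consider the $r$-fold fiber power $J_r^{d,g,n}$ of $J^{d,g,n}$ over $H^{d,g}$. The case $r=1$ of the next theorem, together with \cite{EW} for $d=2$, is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:powers}
Let $d\ge3$ and $r\ge1$. If $d(r+2)\le12$, then $J_r^{d,g,n}$ is unirational for every $g$. Otherwise $\kappa(J_r^{d,g,n})=2g+2d-5$ for all $g\ge\max(150,d^2/2)$.
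\end{theorem}

We do not expect the bound on $g$ to be sharp, and we do not locate the transition for $d\ge6$.

In \S\ref{sec:criterion} we reduce lower bounds for $\kappa$ to inequalities for one-parameter families of covers; the necessary analysis of singularities is in the Appendix. In \S\ref{sec:ineq} we prove two such inequalities, one from the Hodge index theorem on the Galois closure and one from the bundles attached to representations of $S_d$. They settle the cases $d\neq5$. In \S\ref{sec:five} we sharpen the second using covariants of quadruples of $5\times5$ skew-symmetric matrices, and we prove matching upper bounds. The unirationality statements, which are elementary, are in \S\ref{sec:uni}.

\section{Background and setup}\label{sec:setup}

From now on $d\ge3$. We write $H=H^{d,g}$, and we set $N:=g+d-1$, so that there are $b:=2N$ branch points. The universal curve and $J^{d,g,n}$ are defined over the open subset of $H$ where there are no automorphisms. (In \cite{EW} the target $\P^1$ is fixed. The resulting space dominates ours, so our non-unirationality results apply to it as well.)

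\subsection{The bundles attached to a cover}
Consider a simply branched degree $d$ cover of a smooth variety, and let $f$ be the associated $S_d$-cover. A representation $V$ of $S_d$ gives a vector bundle $\V:=(f_*\O\otimes V)^{S_d}$. Near the branch divisor we have
\begin{equation}\label{eqn:local}
\V=(V^+\otimes\O)\oplus(V^-\otimes y\O),
\end{equation}
where $V^\pm$ are the eigenspaces of the local monodromy and $y^2$ is an equation of the branch divisor. We set $|V|:=\dim V$ and $t_V:=\dim V^-$.

Let $V_1$ be the standard representation, so $|V_1|=d-1$ and $t_{V_1}=1$. Then $E:=\V_1^\vee$ is the Tschirnhausen bundle, and $2c_1(E)$ is the branch divisor. A bundle on $\P^1$ is \defi{balanced} if the degrees of its summands differ by at most one. For a general point of $H$, the bundle $E$ is balanced of degree $N$ \cite{Ballico}.

\subsection{Background on covers of degree five}
Let $G_5$ be the group of $(h_1,h_2)\in\GL_4\times\GL_5$ with $\det h_2=(\det h_1)^2$, acting on $W:=\C^4\otimes\wedge^2\C^5\otimes(\wedge^4\C^4)^{-1}$. We view $v\in W$ as a family of skew forms $v(z)$ in five variables, depending linearly on a point $z$ of $\P^3$. We call $v$ \defi{good} if its $4\times4$ Pfaffians cut out a finite scheme, and \defi{bad} otherwise.

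\begin{theorem}[{\cite{Casnati}, \cite[\S\S3--4]{LVW}}]\label{thm:casnati}
The Pfaffian construction identifies $[W^{\mathrm{good}}/G_5]$ with the stack of Gorenstein covers of degree $5$. The representations $\C^4$ and $\C^5$ correspond to $E$ and to the subbundle $F\subseteq\Sym^2E$ of quadrics containing the cover.
\end{theorem}

The discriminant $\disc$ is an irreducible polynomial on $W$, and $\{\disc\ne0\}$ is a single orbit; see \cite{Bh4}. Let $V_2$ be the irreducible representation of $S_5$ with partition $(3,2)$, so $|V_2|=5$ and $t_{V_2}=2$. The permutation representation on pairs is $\C\oplus V_1\oplus V_2$. For covers of $\P^1$, the next lemma is a special case of \cite{CVZ}.

\begin{lemma}\label{lem:F}
For a simply branched cover of degree $5$, we have $\V_2=F^\vee$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_5\in V_1$ be the images of the standard basis. On the \'etale locus, $F^\vee$ corresponds to $\Sym^2V_1/\langle e_1^2,\dots,e_5^2\rangle\cong V_2$. So it suffices to show that $\Sym^2\V_1\to\V_2$ is surjective. This follows from \eqref{eqn:local}, because $(e_1-e_2)^2$ and $-(e_1+e_2)^2\in\Sym^2V_1^+$ have the same image in $V_2$.
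\end{proof}

\subsection{Degenerations and edge functions}
After a finite base change, a one-parameter degeneration in $H$ has a stable $b$-pointed rational curve as the limit of its target. Choose as \defi{root} a component such that each branch attached to it carries at most $N$ marked points. We call the nodes \defi{edges}. An edge $e$ cuts off a subtree away from the root, called its \defi{inside}. The \defi{size} $i=i(e)$ is the number of marked points inside, so $2\le i\le N$. The \defi{length} $\ell_e$ is the valuation of the smoothing parameter $t_e$ of the node.

On a nearby smooth fiber, the inside of $e$ becomes a disc containing $i$ branch points. Let $G_e\subseteq S_d$ be the group generated by the corresponding $i$ transpositions, and let $\sigma=\sigma_e$ be their product.

\begin{definition}
The \defi{type} of an edge consists of $i$, the cycle type of $\sigma$, and, if $i\le3$, the sizes of the orbits of $G_e$ together with the number of transpositions supported on each. An \defi{edge function} is a $\Q$-valued function on the finite set of types.
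\end{definition}

For a permutation with cycles of lengths $k_j$, put $m:=\sum(k_j-1/k_j)$. Applied to $\sigma$, this is an edge function, with $m\le 3i/2$ and $m\le d-1/d$. Letting $\sigma$ act on other $S_d$-sets, we define $m_V$ for permutation representations $V$, and by additivity for $V_1$ and $V_2$. These are the only representations that we use. We set
\[
\eps:=\frac{i(i-1)}{2(b-1)},\qquad \psi:=i-2\eps,\qquad \lambda_V:=\frac{t_V\psi}{8}-\frac{m_V}{12},\qquad \lambda:=\lambda_{V_1}=\frac\psi8-\frac m{12}.
\]

\subsection{Test families}
A \defi{test family} is a family of admissible $S_d$-covers $\widetilde C\xrightarrow{f}X\xrightarrow{\pi}B$ over a smooth projective curve, where $X$ is a family of stable $b$-pointed rational curves and the general fiber is the Galois closure of a point of $H$. Every curve in $H$ gives a test family after a finite base change. For an edge function $c$, we write
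\[
\tot c:=\sum_e\ell_e\,c(e),
\]
summing over the edges of all fibers. Contracting all components other than the roots gives a $\P^1$-bundle $P\to B$. Let $\ff$ be the class of a fiber, and let $\zeta$ be the class on $P$ with $\zeta\cdot\ff=1$ and $\zeta^2=0$. After a further base change, $\zeta$ is the class of a line bundle. Let $\Br_X$ and $\Br_P$ be the sums of the $b$ branch sections on $X$ and $P$. The last formula below is due to \cite{KKZ,GK}.

\begin{lemma}\label{lem:classes}
We have $\Br_P\cdot\zeta=\tot\eps$, $\ \Br_X^2=-\tot\psi$, and $\deg R\pi_*\V=\tot{\lambda_V}$. In particular, $\tot\lambda$ is the degree of the Hodge bundle.
\end{lemma}
\begin{proof}
Two sections of $P$ satisfy $s\cdot s'=s\cdot\zeta+s'\cdot\zeta$. Summing over pairs of distinct branch sections gives $(b-1)\Br_P\cdot\zeta=\tot{\binom i2}$. Taking $s=s'$ and passing to strict transforms gives $\Br_X^2=2\tot\eps-\tot i$. For a permutation representation $V$, the associated nodal curve over $B$ has $\omega^2=\tot{\frac32t_V\psi-|V|}$ by Riemann--Hurwitz, and it has $\delta=\tot{\sum 1/k_j}$ nodes, counted with multiplicity. Mumford's formula $12\deg R\pi_*\V=\omega^2+\delta$ finishes the proof.
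\end{proof}

\section{A criterion for maximal Kodaira dimension}\label{sec:criterion}

We say that an edge function $c$ is \defi{sufficient} if it satisfies the following lower bounds, and \defi{strictly sufficient} if it satisfies all of them strictly.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc|cc|c|c|c}
$i$&\multicolumn{3}{c|}{$2$}&\multicolumn{2}{c|}{$3$}&$4$&$5$&$\ge6$\\
cycle type of $\sigma$&trivial&$(2,2)$&$(3)$&$(2)$&other&any&any&any\\
\hline
$c\ge$&$2$&$1$&$2/3$&$2$&$1$&$4/3$&$1$&$2$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:criterion}
Assume $N\ge16$. Let $h$ be an edge function such that $\tot h\ge0$ for every test family meeting some fixed dense open subset of $H$, and set
\[
c:=\psi-1+r\lambda-h.
\]
\begin{enumerate}
\item If $c$ is strictly sufficient, then $\kappa(J_r^{d,g,n})=2g+2d-5$.
\item If $c$ is sufficient and $d\le g/2+1$, then $\kappa(J_r^{d,g,n})\ge0$.
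\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:larger}
Since $\tot\lambda\ge0$, replacing $h$ by $h+\lambda$ shows that the hypotheses for $r$ imply those for $r+1$.
\end{remark}

Let $Y$ be the normalization of $\Mbar_{0,b}$ in the Hurwitz space with ordered branch points. Let $\Hbar$ be a projective resolution of $Y/S_b$, and let $\Lambda$ be the pullback to $\Hbar$ of the Hodge class of $\Mbar_g$. An edge function $c$ defines an $S_b$-invariant $\Q$-Cartier divisor on $Y$, given locally by $\sum c(e)\operatorname{div}(t_e)$. We descend it to $Y/S_b$ and denote its pullback to $\Hbar$ by $D_c$.

Let $w$ be a divisorial valuation of $\C(H)$ with value group $\Z$, and choose an extension to $Y$, still denoted $w$. Its center on $\Mbar_{0,b}$ determines a tree with lengths $\ell_e=w(t_e)\in\Q_{>0}$, and we put $c(w):=\sum\ell_ec(e)$. The restriction of $w$ to $\C(M_{0,b})$ is a multiple of a divisorial valuation. Let $A(w)$ be its log discrepancy with respect to $\Mbar_{0,b}$ and its full boundary $\partial$, scaled by the same multiple. We prove the following lemma in the Appendix.

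\begin{lemma}\label{lem:valuation}
If $N\ge16$ and $c$ is sufficient, then $A(w)+c(w)\ge1$ for every $w$.
\end{lemma}

We also need a standard form of the canonical bundle formula.

\begin{lemma}\label{lem:canonical}
We have $\kappa(J^{d,g,n}_r)\ge\kappa(\Hbar,K_{\Hbar}+r\Lambda)$.
\end{lemma}
\begin{proof}
Write $J=J_r^{d,g,n}$. Over an open subset of $H$, the bundle $\omega_{J/H}$ is the pullback of $r\Lambda$. So a section $s$ of $j(K_{\Hbar}+r\Lambda)$, for divisible $j$, gives a rational $j$-canonical form on $J$. We must check that it is regular along each divisorial valuation $w'$ of $\C(J)$. This is clear if $w'$ is trivial on $\C(H)$.

Otherwise $w'$ restricts to a multiple of a divisorial valuation. After blowing up $\Hbar$, this valuation is given by a divisor $\{t=0\}$. After a finite base change, $J$ has a semistable model over the generic point of this divisor. The direct image of its relative dualizing sheaf is the canonical extension, which is $r\Lambda$ \cite{Kawamata}. Hence $t^{-j}s$ has at worst logarithmic poles on this model, and so along every divisorial valuation centered on it. Having logarithmic poles is unaffected by finite field extensions. Therefore $w'(s)\ge j\,w'(t)-j\ge0$.
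\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
On $\Mbar_{0,b}$ we have $K+\partial=\sum\psi_j-\partial$, and $\sum\psi_j$ has coefficient $i(b-i)/(b-1)=\psi$ along a boundary divisor of size $i$. By the definition of log discrepancy, $K_{\Hbar}\equiv D_{\psi-1}+\sum(A(w)-1)E_w$, summing over the prime divisors $E_w$ of $\Hbar$. By Lemma~\ref{lem:classes}, $\Lambda\equiv D_\lambda$. Thus
\[
K_{\Hbar}+r\Lambda\equiv D_h+\sum_w\bigl(A(w)+c(w)-1\bigr)E_w .
\]
The divisor $D_h$ is nonnegative on movable curves, so it is pseudoeffective \cite{BDPP}. If $c$ is sufficient, then Lemma~\ref{lem:valuation} shows that $K_{\Hbar}+r\Lambda$ is pseudoeffective.

(1) We may replace $h$ by $h+\eta\psi$ for a small $\eta>0$. Since $D_\psi$ is big, so is $K_{\Hbar}+r\Lambda$, and Lemma~\ref{lem:canonical} applies.

(2) When $d\le g/2+1$, the map $H\to M_g$ is generically finite \cite{AC}, so $\Lambda$ is nef and big. Then $r\Lambda$ is $\Q$-linearly equivalent to a big klt boundary. The nonvanishing theorem of \cite{BCHM} shows that a multiple of $K_{\Hbar}+r\Lambda$ is effective, and Lemma~\ref{lem:canonical} applies again.
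\end{proof}

\section{Inequalities for test families, and the cases $d\ne5$}\label{sec:ineq}

\subsection{The Hodge index inequality}
Let $d\ge4$. Project the permutation representation on transpositions onto its summand with partition $(d-2,2)$, and rescale. This gives Euclidean unit vectors $\bv_\tau$, indexed by transpositions, with $\sum_k\bv_{(jk)}=0$ for each $j$. Hence the inner products for overlapping and for disjoint transpositions are, respectively,
\[
\rho:=-\frac1{d-2}\qquad\text{and}\qquad\rho':=\frac2{(d-2)(d-3)}.
\]
For an edge $e$, let $\bw_e$ be the sum, over its $i$ transpositions $\tau$, of the $G_e$-average of $\bv_\tau$. Define $q(e):=|\bw_e|^2$ if $i\le3$, and $q(e):=0$ otherwise. For the three types of size $2$, in the order of the table in \S\ref{sec:criterion}, we have
\[
q=4,\qquad 2+2\rho',\qquad \tfrac43(1+2\rho).
\]
If $i=3$ and $\sigma$ is a transposition, then $q$ is $3+6\rho$, $5+4\rho'$ or $9$. If $i=3$ and $\sigma$ has type $(4)$, $(3,2)$ or $(2,2,2)$, then $q$ is $\frac32(1+4\rho+\rho')$, $\frac73+\frac83\rho+4\rho'$ or $3+6\rho'$. In each of these two lists the first value is the smallest.

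The proof below is in the spirit of Kulikov's use of the Hodge index theorem for generic coverings \cite{Kulikov}.

\begin{proposition}\label{prop:hodge}
Every test family satisfies $\tot{\psi-q}\ge0$.
\end{proposition}
\begin{proof}
Let $R_\tau\subseteq\widetilde C$ be the part of the ramification divisor with stabilizer $\tau$. The $R_\tau$ are disjoint and $f^*\Br_X=2\sum R_\tau$, so $\sum R_\tau^2=-d!\tot\psi/4$.

Let $Z$ be one of the $d!/|G_e|$ connected components of the preimage of the inside of $e$. Then $Z^2=-|G_e|/\ell_e$ and $Z\cdot\sum\bv_\tau R_\tau=|G_e|\bw_Z/2$, where $\bw_Z$ is a translate of $\bw_e$. Two distinct such curves have intersection number zero: either they are disjoint, or one of them agrees with a whole fiber in a neighborhood of the other. Hence the vector-valued divisor
\[
D:=\sum_\tau\bv_\tau R_\tau+\sum_{e,Z}\frac{\ell_e}2\bw_ZZ\qquad\text{has}\qquad D^2=\frac{d!}4\Bigl(\sum_e\ell_e|\bw_e|^2-\tot\psi\Bigr).
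\]
Since $\sum\bv_\tau=0$, each coordinate of $D$ has degree zero on the fibers. The Hodge index theorem gives $D^2\le0$.
\end{proof}

\subsection{The inequality attached to a representation}
For an integer $a$, define
\[
\gamma_V:=\max_{z\in\Z_{\ge0}}\frac{t_Vzi-|V|z(z+1)}2,\qquad \mu_V(a):=\frac{t_Va\,\eps}2-\lambda_V-\gamma_V .
\]
Taking $z=0$ and $z=\lfloor t_Vi/(2|V|)\rfloor$ gives
\begin{equation}\label{eqn:gamma}
\gamma_V\ge0\qquad\text{and}\qquad\gamma_V\ge\frac{t_V^2i^2}{8|V|}-\frac{t_Vi}4 .
\end{equation}

\begin{proposition}\label{prop:rep}
Consider a test family for which $\V$ restricts to $\O(-a)^{x}\oplus\O(-a-1)^{|V|-x}$ on the general fiber. Then there is a rank $x$ vector bundle $A$ on $P$, with a map $A\to\V$ away from finitely many points, which restricts to the inclusion of $\O(-a)^x$ on the general fiber and satisfies
\[
\tot{\mu_V(a)}\ge-c_1(A)\cdot\zeta .
\]
\end{proposition}
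\begin{proof}
Let $\Gamma_e$ be $-\ell_e$ times the inside of $e$. This is a Cartier divisor on $X$. The $\Gamma_e$ are orthogonal to each other and to $\zeta$, and
\[
\Gamma_e^2=-\ell_e,\qquad\Gamma_e\cdot\omega_\pi=\ell_e,\qquad\Gamma_e\cdot\Br_X=-i\ell_e,\qquad\zeta\cdot\omega_\pi=0.
\]
Let $L:=a\zeta+\sum z_e\Gamma_e$, where $z_e$ attains the maximum in $\gamma_V(e)$. Apply Riemann--Roch to the nodal curves attached to permutation representations, and use additivity. We get
\[
\deg R\pi_*\V(L)=\tot{\lambda_V}+\tfrac12\bigl(|V|\,L\cdot(L-\omega_\pi)-t_V\,L\cdot\Br_X\bigr)=-\tot{\mu_V(a)}.
\]
The sheaf $R^1\pi_*\V(L)$ is torsion, so $U:=\pi_*\V(L)$ has degree at least $-\tot{\mu_V(a)}$. Let $A$ be the pullback of $U$ to $P$, twisted by $-a\zeta$. Then $c_1(A)\cdot\zeta=\deg U$.
\end{proof}

\begin{corollary}\label{cor:maroni}
A test family through a general point of $H$ has $\tot{\mu_{V_1}(\lceil\frac N{d-1}\rceil)}\ge0$.
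\end{corollary}
\begin{proof}
Apply the proposition with $a=\lceil N/(d-1)\rceil-1$, so that $ax\le N-1$. Let $\eta\ge0$ be minimal such that $\zeta+\eta\ff$ is nef. If $\eta>0$, then $P$ has a section of class $\zeta-\eta\ff$, and every other section $s$ has $s\cdot\zeta\ge\eta$. Hence $\tot\eps\ge(b-2)\eta$.

On the Galois cover, $A$ embeds in a trivial bundle, so a multiple of $-c_1(A)$ is effective. Pairing with $\zeta+\eta\ff$ gives $-c_1(A)\cdot\zeta\ge-ax\eta\ge-\tot\eps/2$. Finally, $\mu_{V_1}(a+1)=\mu_{V_1}(a)+\eps/2$.
\end{proof}

\subsection{The Kodaira dimension in Theorem~\ref{thm:powers}, for $d\ne5$}
Assume $g\ge\max(150,d^2/2)$. By Remark~\ref{rmk:larger}, we may take the least $r\geq 1$ with $d(r+2)>12$. In each case we choose $h$ so that the function $c$ of Theorem~\ref{thm:criterion} is strictly sufficient.

\subsubsection{The case $d\ge14$}
Here $r=1$, and we take $h:=\frac25(\psi-q)$. Then
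\[
c=\tfrac{29}{40}\,i-1-\tfrac1{12}m+\tfrac25q-\tfrac{29}{20}\eps .
\]
We have $\rho\ge-1/12$ and $b\ge\max(326,d^2)$. For $i=2$ and $\sigma$ of type $(2,2)$, we get $c=1+\frac45\rho'-\frac{29}{20(b-1)}>1$. The other two types of size $2$ have $c>2.04$ and $c>0.667$. For $i=3$ we have $c>2.03$ if $\sigma$ is a transposition, and $c>1.18$ otherwise.

For $i\ge4$ we have $c\ge\frac35i-1-\frac{29}{20}\eps$. This bound exceeds $1.37$, $1.9$ and $2.5$ at $i=4,5,6$. It exceeds $2$ at $i=N$, where $\eps<N/4$. It is concave in $i$, so $c$ is strictly sufficient.

\subsubsection{The case $d\le13$}
Put $u:=d-1$. Then $(u,r)$ is $(2,3)$, or $(3,2)$, or $(u,1)$ with $5\le u\le12$. Set
\[
\theta:=\frac{(u-1)(u-2)}{2u^2},\qquad\beta:=\frac{12}u-r\ge0,\qquad p:=\frac12+\frac3u-\frac1{u^2},\qquad a:=\Bigl\lceil\frac Nu\Bigr\rceil,
\]
and $h:=\theta(\psi-q)+\beta\mu_{V_1}(a)$. (For $d=3$ we have $\theta=0$, and the first term is omitted.) Then
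\[
c=pi-1-\frac mu+\theta q+\beta\gamma_{V_1}-\Bigl(2p+\frac{\beta a}2\Bigr)\eps .
\]
Since $a\le(N+u-1)/u$, the inequality $2p+\beta a/2<2(b-1)/u^2$ follows from
\[
(ru-4)N>2u^2+12u+(12-ru)(u-1),
\]
which holds in all our cases for $N\ge139$. Therefore
\[
c>c_0:=pi-1-\frac mu+\theta q-\frac{i(i-1)}{u^2}.
\]
Substituting the values of $q$, the three types of size $2$ have $c_0=2,\,1,\,2/3$ exactly. For $i=3$ we have $c_0\ge2$ if $\sigma$ is a transposition. For the other types of size $3$ we have $u\ge3$ and $c_0\ge\frac54-\frac3{4u}\ge1$. For $i=4$ and $i=5$, the bound $m\le\min(3i/2,\,d-1/d)$ gives, respectively,
\[
c_0=1+\frac{12-m}u-\frac{16}{u^2}>\frac43,\qquad c_0=\frac32+\frac{15-m}u-\frac{25}{u^2}>1 .
\]
For $i\ge6$, we use \eqref{eqn:gamma} and the bound on $a$ to obtain
\[
c\ge p_1i-1-\frac mu-p_2\eps,\qquad p_1:=p-\frac{\beta(2u-1)}{8u},\quad p_2:=2p+\frac{\beta(2u-1)}{4u}.
\]
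For $u=2$ and $u=3$, the pair $(p_1,p_2)$ is $(\frac{19}{16},\frac{37}8)$ and $(\frac{35}{36},\frac{65}{18})$, and $m/u\le4/3$. For $u\ge5$ we have $p_1\ge0.74$, $p_2\le2.75$ and $m/u\le6/5$. In each case the resulting bound is concave in $i$. It exceeds $2$ at $i=6$, where $\eps<1/20$, and it exceeds $N/32-7/3>2$ at $i=N$. So $c$ is strictly sufficient.\qed

\section{Covers of degree five}\label{sec:five}

In this section $d=5$ and $N=g+4\ge10$. We prove the following two results. Together with Lemma~\ref{lem:small} below, which treats $g\le5$, they give Theorem~\ref{thm:five}. The first also gives the case $d=5$ of Theorem~\ref{thm:powers}.

\begin{theorem}\label{thm:lower}
For all $r\ge1$, we have $\kappa(J_r^{5,g,n})\ge0$ if $g\ge16$, and $\kappa(J_r^{5,g,n})=2g+5$ if $g\ge18$.
\end{theorem}

\begin{theorem}\label{thm:upper}
The plurigenera of $J^{5,g,n}$ vanish if $6\le g\le15$, and they are at most $1$ if $g=16,17$.
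\end{theorem}

\subsection{A linear model for $H^{5,g}$}
Let $E$ and $F$ be the balanced bundles on $\P^1$ of ranks $4,5$ and degrees $N,2N$. Set
\[
\mathcal W:=E\otimes\wedge^2F\otimes(\det E)^{-1},\qquad\W:=H^0(\P^1,\mathcal W).
\]
Let $n_1$ and $n_2$ be the remainders of $N$ modulo $4$ and of $2N$ modulo $5$. The least degree of a summand of $\mathcal W$ is $(N-5n_1-8n_2)/20$, increased by one if $n_2=4$. So $\mathcal W$ is globally generated unless $N=11,14,19$, where the least degree is $-1$. In all cases $\dim\W=2N+40$. The space $\W$ carries an action of the $43$-dimensional group
\[
\mathbf G:=\{(h_1,h_2)\in\Aut E\times\Aut F:\det h_2=(\det h_1)^2\}\rtimes\SL_2 .
\]
Let $\W^\circ\subseteq\W$ be the open set of sections which are good at every point, have nonzero discriminant, and have finite stabilizer in $\mathbf G$.

\begin{lemma}\label{lem:model}
The complement of $\W^\circ$ has codimension at least two. A general point of $H$ arises from $\W^\circ$; in particular, its bundle of quadrics is balanced.
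\end{lemma}

We postpone the proof to the end of this section.

\subsection{Covariants and the lower bound}
Let $N\ge20$, and consider a test family through a general point of $H$. By Lemmas~\ref{lem:F} and~\ref{lem:model}, Proposition~\ref{prop:rep} applies to $V_1$ and $V_2$, with
\[
a_1=\frac{N+x_1}4-1,\quad 0\le x_1\le3,\qquad a_2=\frac{2N+x_2}5-1,\quad 0\le x_2\le4 .
\]
It gives bundles $A_1,A_2$ of ranks $x_1,x_2$. Write $-c_1(A_k)\cdot\zeta=x_k\alpha_k$. Our task is to bound $\alpha_1$ and $\alpha_2$ from below.

A \defi{covariant of type $(j_1,j_2,s)$} is a nonzero polynomial $\Psi$ of bidegree $(j_1,j_2)$ on $V_1^{x_1}\times V_2^{x_2}$ with the following properties. It is invariant under $\SL_{x_1}\times\SL_{x_2}$, it transforms by $\mathrm{sgn}^s$ under $S_5$, and for every simply branched cover its values on local sections of $\V_1,\V_2$ are sections of $(\det E)^{-s}$. Such a $\Psi$ defines an $S_5$-invariant divisor $\operatorname{div}\Psi$ on $\Gr(x_1,V_1)\times\Gr(x_2,V_2)$, of Pl\"ucker bidegree $(j_1/x_1,j_2/x_2)$.

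\begin{lemma}\label{lem:covariant}
Let $k:=j_1a_1+j_2a_2-sN$. Suppose that $k=0$, or that every component of $\operatorname{div}\Psi$ has multiplicity at most $k/2$. Then $j_1\alpha_1+j_2\alpha_2\ge s\tot\eps/2$.
\end{lemma}
\begin{proof}
Evaluate $\Psi$ on the subbundles $\O(-a_1)^{x_1}\subseteq E^\vee$ and $\O(-a_2)^{x_2}\subseteq F^\vee$. For a general $v\in\W$, this gives a binary form of degree $k$. Since $\mathcal W$ is globally generated, the evaluation map from $\P^1\times\W$ to the total space of $\mathcal W$ is smooth. By Bertini's theorem, the form is nonzero, and its multiplicities away from the branch points are among those of $\operatorname{div}\Psi$. Since $\disc$ is irreducible, the form has the same multiplicity at all $b$ branch points. So all of its multiplicities are at most $k/2$.

Evaluating $\Psi$ on $A_1$ and $A_2$ therefore gives an effective divisor $D$ on $P$ of fiber degree $k$, which contains no section with multiplicity greater than $k/2$. Since $2c_1(E)=\Br_P$, we have $D\cdot\zeta=j_1\alpha_1+j_2\alpha_2-s\tot\eps/2$. If $\zeta$ is nef, we are done. Otherwise there is a section $S\equiv\zeta-\eta\ff$ with $\eta>0$. Write $D=k'S+D'$ with $S\not\subseteq D'$. Then $D\cdot\zeta=D'\cdot S+(k-2k')\eta\ge0$.
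\end{proof}

\begin{proposition}\label{prop:five}
Put $\eps_0:=\tot\eps/40$. We have the following:
\begin{enumerate}
\item $\alpha_1\ge2\eps_0$ if $x_1>0$.
\item $\alpha_2\ge\frac{20}3\eps_0$ if $x_2>0$.
\item $\alpha_1+2\alpha_2\ge20\eps_0$ if $N=21$, where $(x_1,x_2)=(3,3)$.
\item $4\alpha_1+\alpha_2\ge22\eps_0$ if $N=22$, where $(x_1,x_2)=(2,1)$.
\item $\alpha_2\ge\frac{15}2\eps_0$ if $N=23$, where $(x_1,x_2)=(1,4)$.
\end{enumerate}
\end{proposition}

In the proof, and again later, we use the normal form of a general pencil of skew forms in five variables:
\begin{equation}\label{eqn:pencil}
v(z)=z_1(y_1\wedge y_3+y_2\wedge y_4)+z_2(y_1\wedge y_4+y_2\wedge y_5).
\end{equation}

\begin{proof}
In each case we exhibit a covariant to which Lemma~\ref{lem:covariant} applies.

(1) The Vandermonde form on $V_1$ has degree $10$ and transforms by the sign. Its restriction to a general subspace of dimension $x_1$ is semistable: it is a nonzero form in one variable, or ten distinct points, or ten distinct lines with at most three through a point. A nonvanishing invariant of degree $t$ gives a covariant of type $(10t,0,t)$. The multiplicities are at most $10t$, while $k=t(10a_1-N)\ge20t$.

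(2) The representation $V_2\otimes\mathrm{sgn}$ is the five-dimensional summand of the transitive action of $S_5$ on six letters. So the sum of the cubes of the six coordinates is a form on $V_2$ which transforms by the sign. It defines the Segre cubic, which is irreducible with isolated singularities. If $x_2=1$, it is a reduced covariant of type $(0,3,1)$, with $k=(N-12)/5\ge2$. If $x_2\ge2$, its restriction to a general subspace is smooth, so the discriminant of the restriction is a covariant of some type $(0,3t,t)$. The multiplicities are at most $3t/2$, while $k=t(N+3x_2-15)/5\ge3t$.

The remaining covariants are built from the tensor $v\colon E^\vee\otimes\wedge^2F^\vee\to(\det E)^{-1}$ of Theorem~\ref{thm:casnati}. On the \'etale locus, $v$ corresponds to a fixed $S_5$-invariant tensor in the open orbit of $W$.

(3) The restriction of $v$ to $A_1\otimes\wedge^2A_2$ is a $3\times3$ matrix. Its determinant has type $(3,6,3)$, and $k=0$.

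(4) For $z\in A_1$, the vector $v(z)\wedge v(z)\in\wedge^4F\otimes(\det E)^{-2}=F^\vee$ lies in the kernel of $v(z)$. So, for $z'\in A_1$ and a generator $\phi$ of $A_2$, we can write
\[
v(z')\bigl(\phi,\,v(z)\wedge v(z)\bigr)=(z\wedge z')\,L(z)
\]
with $L$ a linear form on $A_1$. In the normal form \eqref{eqn:pencil}, $L$ is a nonzero multiple of $y_1(\phi)z_2-y_2(\phi)z_1$, so $L$ is general when $\phi$ is. Hence the resultant of $L$ and the Vandermonde form on $A_1$ is nonzero. It has type $10\,(3,1,1)+(10,0,1)=(40,10,11)$, so $k=38$, and its Pl\"ucker bidegree is $(20,10)$. A component of multiplicity $20$ would give an invariant line in $\wedge^2V_1$, which is irreducible. So the multiplicities are at most $19$.

(5) The Pfaffian of $v(z)|_{A_2}$ is a quadratic form in $z\in E^\vee$. Its determinant has type $(0,16,6)$, so $k=6$. It defines a quartic in $\Gr(4,V_2)$, which is not a fourth power because $V_2$ is irreducible. So the multiplicities are at most $3$.
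\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Remark~\ref{rmk:larger}, we may assume $r=1$. Set $\chi:=60,21,62$ for $N=21,22,23$, respectively, and $\chi:=2x_1+\frac{40}3x_2$ for all other $N\ge20$. Proposition~\ref{prop:five} gives $x_1\alpha_1+2x_2\alpha_2\ge\chi\eps_0$. So, by Proposition~\ref{prop:rep},
\[
h:=\mu_{V_1}(a_1)+2\mu_{V_2}(a_2)-\frac{\chi}{40}\,\eps
\]
satisfies $\tot h\ge0$. Let $\nu:=5x_1+16x_2-\chi$, and let $m':=m_{V_1}+m_{V_2}$ be the value of $m$ for the action on pairs. Then
\[
c=\psi-1+\lambda-h=\frac74\,i-1-\frac{m'}6+\gamma_{V_1}+2\gamma_{V_2}-\frac{37N+40+\nu}{40}\,\eps .
\]
For $N=20,\dots,26$ we have $\nu=0,\,3,\,5,\,7,\,\frac{16}3,\,9,\,14$. For larger $N$ we have $\nu=3x_1+\frac83x_2<20$. Thus
\begin{equation}\label{eqn:nu}
\nu\le3(N-20),\quad\text{with strict inequality if }N\ge22 .
\end{equation}
By \eqref{eqn:nu}, we have $(37N+40+\nu)/40\le(b-1)/2$. Hence
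\[
c\ge\frac{i(8-i)}4-1-\frac{m'}6+2\gamma_{V_2},
\]
with strict inequality if $N\ge22$. The values of $m'$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccc|ccc}
$\sigma$&trivial&$(2,2)$&$(3)$&$(5)$&$(2)$&$(4)$&$(3,2)$\\
\hline
$m'$&$0$&$6$&$8$&$48/5$&$9/2$&$9$&$17/2$
\end{tabular}
\end{center}
For $i=2$, our bound is $2$, $1$ or $2/3$, as required. For $i=3,5$, it is $2$ if $\sigma$ is a transposition and at least $5/4$ otherwise. For $i=4$ it is at least $7/5$. For $i=6,7$ it exceeds $2$, because $\gamma_{V_2}\ge i-5$.

For $i\ge8$, we use \eqref{eqn:gamma} to obtain
\[
c\ge\frac{117}{160}\,i-\frac{13}5-\frac{117+2\nu}{80}\,\eps ,
\]
which is concave in $i$. At $i=8$ it is at least $11/5$, since $117+2\nu\le3(b-1)$ by \eqref{eqn:nu}. At $i=N$ it exceeds $\frac{77}{320}N-\frac{13}5>2$, since $\nu<20$ and $\eps<N/4$.

So $c$ is sufficient for $N\ge20$ and strictly sufficient for $N\ge22$, and Theorem~\ref{thm:criterion} applies.
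\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Over $\W^\circ$ we have a flat family of connected reduced curves. Its relative Picard space $Q$ of degree $n$ is smooth and surjective over $\W^\circ$, and $\mathbf G$ acts on $Q$. The Hodge bundle is trivial with fiber $H^0(E(-2))$. So a volume form on $\W$ and a generator of $\det H^0(E(-2))$ give a volume form on $Q$. Contract it with the vector fields given by a basis of $\operatorname{Lie}\mathbf G$. The resulting form $\Omega$ vanishes nowhere, because the stabilizers are finite.

Let $s$ be a $j$-canonical form on a smooth projective model of $J^{5,g,n}$. The rational map from $Q$ to this model is dominant and $\mathbf G$-invariant, of relative dimension $43$. It is defined in codimension one, so $s$ pulls back to a regular tensor on $Q$. This tensor must be $\Phi\,\Omega^{\otimes j}$ for a regular function $\Phi$. The general fiber of $Q\to\W^\circ$ is complete, so $\Phi$ comes from $\W^\circ$. By Lemma~\ref{lem:model}, $\Phi$ is a polynomial on $\W$, and it determines $s$.

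Since $\Phi\,\Omega^{\otimes j}$ is invariant, the weight of $\Phi$ under a one-parameter subgroup of $\mathbf G$ is
\[
j\bigl(\operatorname{wt}H^0(E(-2))+\operatorname{wt}\operatorname{Lie}\mathbf G-\operatorname{wt}\W\bigr),
\]
where $\operatorname{wt}$ denotes the sum of the weights. First let $\G_m$ act on $E$ and $F$ with weights $5$ and $8$. It acts on $\W$ with weight $1$, so $\Phi$ is homogeneous of degree
\[
j\bigl(5g-(2g+48)\bigr)=3j(g-16).
\]
This proves the theorem for $g\le16$.

For $g=17$ we have $E=\O(5)^3\oplus\O(6)$ and $F=\O(8)^3\oplus\O(9)^2$. The bundle $\mathcal W$ has $9,21,9,1$ summands of degrees $0,1,2,3$. Let $\G_m$ act on each summand of $E$ and $F$, and hence of $\mathcal W$, with weight equal to its degree. Then $\Phi$ has weight $j(90+18-108)=0$. So $\Phi$ depends only on the nine entries of degree zero, which form a $3\times3$ matrix. It is invariant under $\SL_3\times\SL_3\subseteq\mathbf G$, so it is a multiple of $\det^j$.
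\end{proof}

It remains to prove the lemma on the linear model.

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Let $W_0\subseteq W$ be the image of $\W$ under evaluation at a point of $\P^1$. Then $W_0=W$ unless $N=11,14,19$. In those cases $W_0$ consists of the $v$ such that $v(z)|_{U_2}=0$ for all $z\in U_1$, where $U_1,U_2$ are subspaces of dimensions $(1,3)$, $(2,2)$, $(1,2)$, respectively. So $\dim W_0=37,38,39$. We treat the three conditions defining $\W^\circ$ in turn.

\emph{Bad fibers.} We first show that the bad locus $Z\subseteq W$ has dimension at most $36$. For $v\in Z$, the locus in $\P^3$ where $v(z)$ has rank at most $2$ is cut out by quadrics and contains a curve. It contains a line only in codimension $8-4$, as pencils of forms of rank at most $2$ have dimension $12$ in $20$. If it contains a conic but no line, the corresponding net has a common kernel vector. Such nets have dimension $22$ in $30$, so this happens in codimension at least $8-3$. Otherwise it contains an irreducible curve spanning $\P^3$, and hence four independent points lying on four general fixed planes. This gives dimension at most $4\cdot2+4\cdot7=36$.

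It suffices to show that $Z\cap W_0$ has codimension at least $3$ in $W_0$. This is now clear unless $N=14$ or $11$. For $N=14$, no component of $Z$ lies in $W_0$, because $W$ is an irreducible representation. For $N=11$, suppose that the map $z\mapsto v(z)$ has rank at least $2$. Then the pairs $(U_1,U_2)$ for which $v\in W_0$ have codimension at least $2$ in $\P^3\times\Gr(3,5)$. The other $v$ form a set of dimension $13$. Since $Z$ is $G_5$-invariant, we get $\dim Z\cap W_0\le34$.

\emph{Zero discriminant.} Take $v\in W$ with $\disc v\ne0$, and write a general pencil in it as in \eqref{eqn:pencil}. The subspace $\Pi=\{y_1=y_2=0\}$ is isotropic for the pencil and contains all of its kernels. Choosing $U_1$ in the pencil and $U_2\subseteq\Pi$ shows that $\disc|_{W_0}\ne0$.

Suppose that an irreducible polynomial $\varphi$ on $\W$ divides $\disc(v(x))$ for all $x\in\P^1$. Then $\varphi$ is a function of $v(x)$ for each $x$, so it involves only the entries of degree zero. If $W_0=W$, this is impossible, since $\disc$ is irreducible and involves every entry. In the other cases, $\varphi$ is invariant under the special linear groups of the isotypic summands of $E$ and $F$. For $N=19$, the entries of degree zero form $\C^3\oplus(\C^2\otimes\C^3)$, which has no nonconstant invariants. For $N=11$, they form $(\C^3\otimes\C^3)\oplus(\C^3\otimes\C^2)$, so $\varphi$ is the $3\times3$ determinant. But this vanishes on the $v$ above, with $U_2=\Pi$. For $N=14$, they form $\C^2\oplus(\C^2\otimes\C^2\otimes\C^3)$, so $\varphi$ is the $2\times2\times3$ hyperdeterminant. But this vanishes on the $v$ above when $U_2$ contains the kernel of a member of the pencil. So no such $\varphi$ exists.

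\emph{Stabilizers.} Let $v\in\W$ be everywhere good with nonzero discriminant, and suppose that it is fixed by a nonzero $\xi\in\operatorname{Lie}\mathbf G$. Since \'etale algebras have finite automorphism groups, $\xi$ induces a nonzero vector field on $\P^1$. The algebra structure on $\O\oplus E^\vee$ then satisfies a first order linear differential equation. So it is determined by the vector field up to scale ($2$ parameters), the lift of this field to $E$ ($16$ parameters), and an \'etale algebra structure on one fiber ($16$ parameters). By Theorem~\ref{thm:casnati}, the algebra structure determines $v$ up to an automorphism of $F$ of determinant one ($24$ parameters). Such $v$ therefore form a set of dimension at most $58\le\dim\W-2$.

Finally, the cover defined by $v\in\W^\circ$ can be deformed independently over small discs around its branch points. Over each disc, a general perturbation of $v$ is transverse to the discriminant. So the cover deforms to a simply branched one. Balancedness is an open condition and $H$ is irreducible, which gives the last statement.
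\end{proof}

\section{Unirationality and composition laws}\label{sec:uni}

Choose nonzero integers $n_1,\dots,n_g$ with sum $n$. The map $C^g\to\Pic^n(C)$ given by $\sum n_jp_j$ is dominant, because $g$ general points impose independent conditions on $H^0(\omega_C)$. So we may parametrize pointed covers instead of line bundles.

\begin{lemma}\label{lem:small}
If $g\le4$ and $d\ge g+1$, or if $d=g=5$, then $J^{d,g,n}$ is unirational.
\end{lemma}
\begin{proof}
The spaces $M_{g,k}$ are unirational for $g\le5$ and $k\le8$ \cite{CF}. In the first case, a general cover is a general pencil of sections of a general line bundle, so a Grassmann bundle over $M_{g,2g}$ dominates $J^{d,g,n}$. In the second case, a general cover is $|\omega_C(-p_1-p_2-p_3)|$, so $M_{5,8}$ dominates.
\end{proof}

\begin{proof}[Proof of the unirationality in Theorem~\ref{thm:powers}]
We must treat $d=3$ with $r\le2$, and $d=4$ with $r=1$. Let $E$ be balanced. We use the structure theorems of \cite{Miranda,CE}.

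If $d=3$, a general cover $C\subseteq\P E$ is cut out by a section of $\Sym^3E\otimes(\det E)^{-1}$. This bundle has at least $2g+8$ independent sections, and only a one-dimensional subspace vanishes on $C$.

If $d=4$, we may assume $g\ge3$ by Lemma~\ref{lem:small}. Let $f_1=\lfloor N/2\rfloor$ and $f_2=\lceil N/2\rceil$. The bundles $\Sym^2E(-f_j)$ are globally generated. By Bertini's theorem and the openness of balancedness, a general cover $C\subseteq\P E$ is cut out by one section of each. Each bundle has at least $4N+6-6f_j\ge g+6$ independent sections, and a subspace of dimension at most $3$ vanishes on $C$.

In both cases, $rg$ general points of $C$ impose independent conditions on each space of equations. Consider the irreducible variety of equations of smooth covers $C$ together with $rg$ points of $C$. We have shown that a dense open subset of it is open in a vector bundle over an open subset of $(\P E)^{rg}$. So this variety is rational, and it dominates $J_r^{d,g,n}$.
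\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nolaw}]
There are countably many $G$-bundles on $\P^1$, by Grothendieck's theorem. For each of them, the sections of the associated vector bundle with values in $U$ form an open subset of a vector space. Since $\C$ is uncountable, for each $g$ and $n$ one of these open sets would dominate $J^{d,g,n}$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\section{Appendix: Valuations on the Hurwitz space}

We prove Lemma~\ref{lem:valuation}. The argument is of Reid--Tai type, as in \cite{HM} and \cite{BM}.

The inertia group of $w$ in $S_b$ is cyclic. Choose its generator $\gamma$ so that a function with eigenvalue $e^{2\pi\sqrt{-1}\,a}$ has valuation in $a+\Z$. Then $\gamma$ acts on the stable curve at a general point of the center of $w$. Choose local coordinates on $\Mbar_{0,b}$ consisting of the $t_e$, permuted by $\gamma$ up to scalars, and eigenfunctions $z_j$. The coordinate hyperplanes form a log canonical pair, so $A(w)\ge\sum w(z_j)$. Thus $A(w)$ is at least the \defi{age} of $\gamma$ on the moduli of the components, that is, the sum of the exponents $a\in[0,1)$ of its eigenvalues. We use three estimates.

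\begin{enumerate}
\item[(a)] An orbit of components moved by $\gamma$, each with $3+D$ special points, has age at least $D/2$.
\item[(b)] Suppose that $\gamma$ rotates a component with order $k\ge2$ and with $s$ free orbits of special points. The tangent space to its moduli is $\bigoplus_pT_p/H^0(T_{\P^1})$. So the age is $s(k-1)/2$, minus the exponent at each fixed point which is not special; the two exponents sum to $1$. In particular, the age is at least $1$ if there are seven or more special points. If some fixed point is special, the age is at least $0,\frac13,\frac34,1$ for $k=2,3,4,\ge5$. The first two bounds improve to $\frac12$ and $1$ if there are more than $k+1$ special points.
\item[(c)] Consider an orbit of $j$ edges, where $\gamma^j$ rotates the two ends of each with orders $k_1,k_2$. Applying $\gamma$ to $\prod t_e$ shows that the total length is at least $1/\operatorname{lcm}(k_1,k_2)$. If $\gamma$ exchanges the ends of an edge and $\gamma^2$ rotates them with order $k$, then its length is at least $1/k$.
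\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:valuation}]
Suppose that $A(w)+c(w)<1$. Call an edge \defi{large} if $i\ge6$, so that $c\ge2$ on large edges.

\emph{Step 1: $\gamma$ acts trivially on the root.} First suppose that $\gamma$ moves the root, so that it exchanges the ends of an edge of size $N$, or else that $\gamma$ moves a large edge at the root. Let $k$ be the order of the rotation of the inner end of this edge by its stabilizer. If $k\le2$, then $c(w)\ge1$ by (c). If $k=3$, then (a) and (c) give $\frac12+\frac23$. If $k\ge4$, then (a) gives $1$. So neither possibility occurs.

Now suppose that $\gamma$ rotates the root with order $k_1\ge2$. By (b), the root has at most six special points. Since $b\ge32$, there is a large edge $e$ at the root, and it is fixed. Let $k_2$ be the order of $\gamma$ on its other end. By (b), $k_1,k_2\le4$. If one of them is $4$, then (b) and (c) give at least $\frac34+\frac13$. If both divide $2$, we get $1$, and if both divide $3$, we get $\frac13+\frac23$. So $\{k_1,k_2\}=\{2,3\}$. Then $e$ and its end of order $3$ each contribute at least $\frac13$. By (b), the special points of the root must be $e$ and a single free orbit. These two or three moved branches carry at least $N\ge16$ points in total. So they are large, which we have excluded.

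\emph{Step 2: the branches at the root.} There is at least one edge. Indeed, otherwise $\gamma=1$, and $A(w)\ge1$ because some $z_j$ can be chosen to vanish on the center. Let $e$ be an edge at the root, and let $k$ be the order of $\gamma$ on its inner end, so that $\ell_e\ge1/k$.

Suppose that $i\ge3$, so that $c(e)\ge1$. By (b) and (c), we must have $k\in\{2,3\}$, the inner end must have exactly $k+1$ special points, and $c(e)<2$. If $k=2$, this forces $i=4$. Then $e$ contributes at least $\frac23$, and the two edges inside it contribute at least $\frac13$, a contradiction. So $k=i=3$, the permutation $\sigma_e$ is not a transposition, and the branch contributes at least $\frac23$.

If $i=2$, the branch contributes at least $c(e)/2$, so $\sigma_e\ne1$. The contribution is at least $\frac13$ for a $3$-cycle, and at least $\frac12$ otherwise.

We conclude that there are one or two edges, and that if there are two, then some $\sigma_e$ is a $3$-cycle. Moreover, each $\sigma_e$ has exactly $d-i(e)$ cycles, which are the orbits of $G_e$.

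\emph{Step 3: the remaining cases.} Let $G_0$ be the monodromy group of the limiting cover of the root. It is transitive, by Step 2. If there is one edge, then $G_0$ is generated by transpositions, so $G_0=S_d$. If there are two, then $G_0$ contains a transposition and a $3$-cycle. Its centralizer then acts freely on a set of two letters and on a set of three letters. In both cases, the centralizer of $G_0$ is trivial.

The generic cover is defined over $\C(H)$, and hence over $K((t))$, where $K$ is the algebraic closure of the residue field of $w$ and $w(t)=1$. By Step 1, the contraction to the root descends to a model $\P^1_{K[[t]]}$. The inertia group of the $S_d$-cover along the special fiber centralizes $G_0$, so it is trivial. Hence the normalization of $\P^1_{K[[t]]}$ in $C$ has an integral special fiber. By Step 2 and Riemann--Hurwitz, this fiber has geometric genus $g$, so it is smooth.

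Near a point of ramification index $j$ on the special fiber, the cover therefore has the form $x=y^j+a_2y^{j-2}+\dots+a_j$, with $a_2,\dots,a_j\in tK[[t]]$. The critical values have valuation at least $1$, so $\ell_e\ge1$ for each edge. If $\sigma_e$ is a $3$-cycle, the two critical values differ by a constant times $a_2^{3/2}$, so $\ell_e\ge\frac32$. In all cases $\ell_ec(e)\ge1$, which is the desired contradiction.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AC]{AC} E.~Arbarello and M.~Cornalba, \emph{Footnotes to a paper of Beniamino Segre}, Math. Ann. \textbf{256} (1981).

\bibitem[Ba]{Ballico} E.~Ballico, \emph{A remark on linear series on general $k$-gonal curves}, Boll. Un. Mat. Ital. A (7) \textbf{3} (1989).

\bibitem[BM]{BM} I.~Barros and S.~Mullane, \emph{The Kodaira classification of the moduli of hyperelliptic curves}, arXiv:2106.13774.

\bibitem[Bh1]{Bh2} M.~Bhargava, \emph{Higher composition laws II}, Ann. of Math. \textbf{159} (2004).

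\bibitem[Bh2]{Bh4} M.~Bhargava, \emph{Higher composition laws IV}, Ann. of Math. \textbf{167} (2008).

\bibitem[BFV]{BFV} G.~Bini, C.~Fontanari and F.~Viviani, \emph{On the birational geometry of the universal Picard variety}, Int. Math. Res. Not. (2012).

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[CKV]{CKV} S.~Casalaina-Martin, J.~L.~Kass and F.~Viviani, \emph{The singularities and birational geometry of the universal compactified Jacobian}, arXiv:1408.3494.

\bibitem[Ca]{Casnati} G.~Casnati, \emph{Covers of algebraic varieties II}, J. Algebraic Geom. \textbf{5} (1996).

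\bibitem[CE]{CE} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[CF]{CF} G.~Casnati and C.~Fontanari, \emph{On the rationality of moduli spaces of pointed curves}, J. Lond. Math. Soc. \textbf{75} (2007).

\bibitem[CVZ]{CVZ} W.~Castryck, F.~Vermeulen and Y.~Zhao, \emph{Scrollar invariants, syzygies and representations of the symmetric group}, arXiv:2201.06322.

\bibitem[DP]{DP} A.~Deopurkar and A.~Patel, \emph{Sharp slope bounds for sweeping families of trigonal curves}, arXiv:1211.2827.

\bibitem[EW]{EW} D.~Erman and M.~M.~Wood, \emph{Gauss composition for $\P^1$, and the universal Jacobian of the Hurwitz space of double covers}, arXiv preprint (2011).

\bibitem[FM]{FM} G.~Farkas and S.~Mullane, \emph{On the Kodaira dimension of Hurwitz spaces}, arXiv:2101.12264.

\bibitem[FV]{FV} G.~Farkas and A.~Verra, \emph{The classification of universal Jacobians over the moduli space of curves}, arXiv:1005.5354.

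\bibitem[GK]{GK} G.~van der Geer and A.~Kouvidakis, \emph{The Hodge bundle on Hurwitz spaces}, arXiv:1010.3335.

\bibitem[HM]{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982).

\bibitem[Ka]{Kawamata} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981).

\bibitem[KKZ]{KKZ} A.~Kokotov, D.~Korotkin and P.~Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. \textbf{227} (2011).

\bibitem[Ku]{Kulikov} Vik.~S.~Kulikov, \emph{On Chisini's conjecture}, Izv. Math. \textbf{63} (1999).

\bibitem[LVW]{LVW} A.~Landesman, R.~Vakil and M.~M.~Wood, \emph{Low degree Hurwitz stacks in the Grothendieck ring}, arXiv:2203.01840.

\bibitem[Mi]{Miranda} R.~Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. \textbf{107} (1985).

\bibitem[Pa]{Patel} A.~Patel, \emph{Special codimension one loci in Hurwitz spaces}, arXiv:1508.06016.

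\bibitem[SF]{SF} Z.~Stankova-Frenkel, \emph{Moduli of trigonal curves}, J. Algebraic Geom. \textbf{9} (2000).

\bibitem[W1]{WoodGauss} M.~M.~Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. \textbf{226} (2011).

\bibitem[W2]{WoodIdeals} M.~M.~Wood, \emph{Parametrization of ideal classes in rings associated to binary forms}, J. Reine Angew. Math. \textbf{689} (2014).

\end{thebibliography}

\end{document}
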